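\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BH}{\mathscr{B}}
\newcommand{\EX}{\mathscr{E}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\sect}[2]{\par\vspace{12pt}\noindent #1. {\it #2}\hspace{12pt}}

\begin{document}

\noindent
{\Large\sl You Can Knot the Black Hole, but Not the Hole in It}

\vspace{12pt}
\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
Abstract.
{\small\it
Under standard focusing assumptions, the fundamental group of a black hole formed by collapse is carried by its boundary, whatever the time slicing. In four dimensions a tame black hole is therefore a handlebody, and never a ball with a knotted hole. This completes the list of prohibition laws: every nested sequence of unions of handlebodies in $\R^3$, however knotted or linked, is a history of the black hole region in one space-time obeying the dominant energy condition. In space-time dimension $n+1\ge6$, we determine exactly which domains of $\R^n$ occur as black hole regions.
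}

\sect{1}{Introduction}
A black hole that is still forming can have a complicated topology. We ask for the complete list of its possible shapes and changes of shape.

In four dimensions the horizon sections of a stationary black hole are spheres~\cite{HE}, and topological censorship~\cite{FSW} extends this to suitable late sections of dynamical horizons~\cite{JV,BG}. Early sections behave differently. They can be tori~\cite{STW}, and their topology depends on how the time slices cut the crease set, where generators enter the horizon~\cite{Sii}. The generic singularities of the horizon and the local changes of its sections have been classified by Siino and Koike~\cite{SK} and by Gadioux and Reall~\cite{GR}.

The known global restrictions on this early stage are prohibition laws, the oldest being the no-bifurcation theorem~\cite{HE}. Assuming that time is a Morse function on a smoothed horizon, Ida and Siino~\cite{IS} found that the black hole region changes only by acquiring handles, and that its exterior stays connected. Ida and Okamoto~\cite{IO} showed without the Morse assumption that a black hole cannot be pressed out: a sphere that is contractible in the black hole region remains so when carried along a timelike cobordism. These works leave open whether there are further laws, and whether the processes they allow can occur.

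We answer both questions in four dimensions. Once light is assumed to be focused, as in the singularity and censorship theorems, there is a further law. It holds in every dimension and needs no regularity of the horizon (Theorem~\ref{thm:main}). In four dimensions it says that black holes are handlebodies. We then prove that a finite sequence of domains in $\R^3$ occurs if and only if it is nested and obeys this law (Theorem~\ref{thm:class}). Theorem~\ref{thm:high} classifies the shapes at a single instant in dimensions six and higher.

\sect{2}{Preliminaries}
Throughout, $M$ is a smooth, connected, orientable, globally hyperbolic space-time of dimension $n+1\ge4$ with noncompact Cauchy surfaces. The exterior, the event horizon and the black hole are
\[
\EX=I^-(\mathscr I^+)\cap M,\qquad H=\partial\EX,\qquad \BH=M\setminus\overline{\EX}.
\]
We use only two properties of these sets. First, $I^-(\EX)=\EX$, so that $H$ is achronal and $\overline\BH=\BH\cup H$. Second, from every point of $H$ there starts a future inextendible null geodesic in $H$, called a generator. By achronality, only one generator starts from a noninitial point of a generator.

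\begin{definition}[Collapse]
$M$ is a collapse if $\overline\BH\cap J^-(\Sigma)$ is compact for every spacelike Cauchy surface $\Sigma$.
\end{definition}

This holds, for instance, if the black hole lies in the causal future of a compact set.

A time function will mean a smooth surjection $t:M\to\R$, increasing to the future, with timelike gradient and with Cauchy surfaces as level sets. The flow lines of a timelike vector field, which we call vertical, give a splitting $M=\R\times S$ with projection $\pi:M\to S$. In a collapse,
\[
\EX=\{t<h(x)\},\qquad H=\{t=h(x)\},\qquad \BH=\{t>h(x)\}
\]
for a function $h:S\to(-\infty,\infty]$. It is continuous because $\EX$ and $\BH$ are open, and the sets $\{h\le\tau\}$ are compact. The black hole region at time $\tau$ is $B_\tau=\{h<\tau\}\subset S$, and hence
\begin{equation}\label{eq:nest}
\overline{B_{\tau'}}\subset B_\tau\qquad(\tau'<\tau).
\end{equation}
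The theorem of Ref.~\cite{IO} is a consequence of this nesting, since $\pi$ turns a timelike cobordism between two spheres into a homotopy in the later region.

By a domain we mean a nonempty compact piecewise linear (PL) $n$-submanifold of $\R^n$, not necessarily connected.

\begin{definition}[History]
A sequence of domains $K_1,\dots,K_m$ is a history of a collapse if, for some time function and some $\tau_1<\dots<\tau_m$, a single homeomorphism $S\to\R^n$ maps each $B_{\tau_i}$ onto $\Int K_i$.
\end{definition}

A history thus records the knotting and linking of the black holes, and the position of each region in its successors. It does not depend on the vertical field. Indeed, interpolating between two fields gives a family of homeomorphisms from $H\cap\{t\le\tau_m\}$ onto $\overline\BH\cap\{t=\tau_m\}$ that fix $H\cap\{t=\tau_m\}$, and so an isotopy of the last slice.

\begin{definition}[Focusing]
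A collapse is focusing if at least one of the following holds.
\begin{enumerate}
\item[(F1)] The maximal geodesic extension of every generator contains a pair of conjugate points.
\item[(F2)] The null energy condition holds and the generators are future complete. Moreover, in some splitting there is a tube $\mathscr T=\R\times\partial\Omega$, with $\Omega\subset S$ compact and smoothly bounded, such that the cuts $\{\tau\}\times\partial\Omega$ have negative ingoing future null expansion and $H\subset I^+(\mathscr T)\cap(\R\times\Int\Omega)$.
\end{enumerate}
\end{definition}

Condition (F1) holds if the extended generators are complete and obey the null energy and generic conditions (\cite{HE}, Prop.~4.4.5). Condition (F2) involves no genericity. The tube models a large sphere in an asymptotically flat region, as in Refs.~\cite{Gal,CGS}, and $H\subset I^+(\mathscr T)$ says that the horizon does not meet a white hole.

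We use the following facts on compact polyhedra $C\subset\R^n$ (\cite{RS}, Chap.~3). The regular neighborhoods of $C$ are the compact PL manifold neighborhoods that collapse to $C$. Any two of them in a given open set are related by a compactly supported isotopy of that set. If one lies in the interior of another, the region between them is a collar. A handlebody is a 3-ball with finitely many orientable 1-handles attached, that is, a regular neighborhood of a connected graph.

\sect{3}{``Black holes have no knotted holes'' theorem}
The new law says that every loop in a black hole can be deformed, inside the black hole, into the part acquired most recently.

\begin{theorem}\label{thm:main}
In a focusing collapse, take any time function and any $\tau'<\tau$. Let $B$ be a component of $B_\tau$, and put $A=\{x\in B: h(x)>\tau'\}$. Then $A$ is connected and $\pi_1(A)\to\pi_1(B)$ is surjective.
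\end{theorem}

Focusing enters only through the next lemma, which concerns a last light ray to reach a given part of the horizon.

\begin{lemma}\label{lem:ray}
In a focusing collapse, let $Q\subset H$ be compact and nonempty. There is a null geodesic $\alpha$, disjoint from $I^-(Q)$ and with future end point $p=\alpha(0)\in Q$, with the following property. For every generator $\gamma$ with $\gamma(0)=p$ there are $a<0<b$ such that $\alpha|_{[a,0]}$ followed by $\gamma|_{[0,b]}$ is a uniform limit of timelike curves that avoid $I^-(Q)$ and end at $\gamma(b)$.
\end{lemma}

\begin{proof}
Let $Z$ be a point or a spacelike submanifold. A causal curve from $Z$ to a point $q$ can be approximated by timelike curves from $Z$ to $q$, unless it is a null geodesic normal to $Z$ with no focal point before $q$ (\cite{ON}, Thm.~10.51). If $Z$ misses $I^-(Q)$, so do these curves.

Assume (F1). The set $\partial J^-(Q)$ is a nonempty closed achronal topological hypersurface. If it were compact, its projection would be open and compact in the connected noncompact manifold $S$, which is impossible. It therefore contains a divergent sequence $q_k$. Since $J^-(Q)$ is closed, each $q_k\notin Q$ is reached from $Q$ by a past-directed null geodesic in $\partial J^-(Q)$. Normalize the initial vectors by a Riemannian metric, and let $\alpha$ be the past inextendible geodesic determined by a limit of them. As the $q_k$ diverge, every compact segment of $\alpha$ is a limit of segments in $\partial J^-(Q)$. Thus $\alpha$ misses $I^-(Q)$. Now $\alpha$ followed by $\gamma$ is either broken at $p$ or is the maximal extension of $\gamma$, which has conjugate points. In both cases the quoted theorem applies with $Z=\{\alpha(a)\}$, once $[a,b]$ is large enough.

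Assume (F2). Let $Z$ be the last cut of $\mathscr T$ that meets $J^-(Q)$. It exists because $Q\subset I^+(\mathscr T)$, the set $J^-(Q)$ is closed, and time is bounded on $Q$. Being last, $Z$ misses the open set $I^-(Q)$. A causal curve $\alpha$ from $Z$ to $Q$ is therefore a null geodesic normal to $Z$. It does not meet $\mathscr T$ again and ends inside the tube, so it is ingoing. If $\alpha$ followed by $\gamma$ is unbroken, it is future complete, and the Raychaudhuri equation gives a focal point of $Z$ on it. So the quoted theorem applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\widetilde B$ be the universal cover of $B$, and $\widetilde A$ the preimage of $A$. The assertion is that $\widetilde A$ is connected.

Take $\tilde x\in\widetilde B$ over $x$, and a generator from $(h(x),x)$. Its projection stays in $B$ as long as $t<\tau$, and lies in $A$ when $\tau'<t<\tau$. The lift starting at $\tilde x$ therefore ends up in a definite component of $\widetilde A$. We call this component a label of $\tilde x$, and we call $\tilde x$ ambiguous if different generators give it different labels. A point of $\widetilde A$ has its own component as its only label.

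If $\tilde x_k\to\tilde x$, any choice of generators at the $\tilde x_k$ has a subsequence converging to a generator at $\tilde x$, because $H$ is closed. The components of $\widetilde A$ are open, so the labels along this subsequence eventually equal the label of the limit. It follows that the unambiguous points form an open set, on which the label is locally constant. Ambiguity is invariant under deck transformations. Hence the ambiguous points are the preimage of a closed subset $\kappa$ of $B$. It lies in the compact set $B\setminus A$, so it is compact.

Suppose that $\widetilde A$ is disconnected. Then $\kappa\ne\emptyset$, since $\widetilde B$ is connected. Apply Lemma~\ref{lem:ray} to $Q=H\cap\pi^{-1}(\kappa)$. A point of $\EX$ over $\kappa$ lies vertically below a point of $Q$, so
\begin{equation}\label{eq:avoid}
\pi\bigl(\EX\setminus I^-(Q)\bigr)\cap\kappa=\emptyset .
\end{equation}
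Take a coordinate ball $W\subset B$ about $\pi(p)$ and identify it with one of its lifts. There are generators $\gamma_1,\gamma_2$ from $p$ with different labels. Choose $\varepsilon>0$ so small that $[-\varepsilon,\varepsilon]$ lies inside both intervals $(a,b)$ given by the lemma, and that $\alpha|_{[-\varepsilon,0]}$ and both $\gamma_i|_{[0,\varepsilon]}$ project into $W$.

Only one generator starts from $\gamma_i(\varepsilon)$. So $x_i=\pi\gamma_i(\varepsilon)$ is unambiguous and has the label of $\gamma_i$. At least one $\gamma_i$ makes an angle with $\alpha$, whence $\alpha(-\varepsilon)\in I^-(H)\subset\EX$. By \eqref{eq:avoid}, the point $y=\pi\alpha(-\varepsilon)$ is also unambiguous.

The timelike curves of Lemma~\ref{lem:ray} end on $H$, so before their end points they lie in $\EX\setminus I^-(Q)$. Restricted to $[-\varepsilon,\varepsilon]$, they project to paths in $W\setminus\kappa$ whose ends are arbitrarily close to $y$ and $x_i$. Thus $y$ has the same label as $x_i$ for both $i=1$ and $i=2$, a contradiction.
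\end{proof}

Call $B$ tame if $\overline B$ is a topological manifold with boundary whose interior is $B$. Creases and corners of the boundary are allowed.

\begin{corollary}[Handlebody theorem]\label{cor:handle}
If $B$ is tame, then $\partial B$ is connected and $\pi_1(\partial B)\to\pi_1(\overline B)$ is surjective. For $n=3$, $\overline B$ is a handlebody.
\end{corollary}

\begin{proof}
For $\tau'$ close to $\tau$, the set $A$ lies in a collar of $\partial B$ and meets every component of that collar. This gives the first claim.

The second follows by a classical induction on the genus of $\partial B$; compare Ref.~\cite{Law}. In genus zero $\overline B$ is simply connected, and so is a ball by Perelman's theorem~\cite{MT}. In positive genus $H_1(\partial B)\to H_1(\overline B)$ has a kernel by duality, so the surjection on $\pi_1$ is not injective. The loop theorem gives a compressing disk. Cutting along it splits $\pi_1(\overline B)$ and the image of $\pi_1(\partial B)$ compatibly as free products. The pieces therefore have the same surjectivity property and smaller genus.
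\end{proof}

\sect{4}{``Nothing else is forbidden'' theorem}
We turn to the converse. All the complexity we need is present near a single point where three sheets of the horizon meet.

\begin{definition}[Corner]
The horizon has a corner over $x_0\in S$ if $h=\max(h_1,h_2,h_3)$ near $x_0$, where the $h_j$ are smooth functions with null graphs, having equal values and distinct differentials at $x_0$.
\end{definition}

The normal corner points of Ref.~\cite{GR}, which are one of the generic singularities of Ref.~\cite{SK}, are of this kind.

\begin{theorem}\label{thm:class}
For domains $K_1,\dots,K_m\subset\R^3$, the following are equivalent.
\begin{enumerate}
\item They form a history of some focusing collapse.
\item $K_i\subset\Int K_{i+1}$ for $i<m$, and each $K_i$ is a disjoint union of handlebodies.
\item They form a history of every collapse with Cauchy surface $\R^3$ whose horizon has a corner.
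\end{enumerate}
There is an asymptotically flat focusing collapse as in {\rm(3)} that obeys the dominant energy condition.
\end{theorem}

We first construct time slices that cut the horizon around prescribed parts of its crease set. We then place the handlebodies on the crease set of a corner, and finally construct the space-time. The first and last steps are done for all $n\ge3$.

Given finitely many, and at least two, affine functions $\ell_j$ on $\R^n$ with distinct gradients, put
\[
\mu=\max_j\ell_j,\qquad \nu=\max_{j\ne k}\tfrac12(\ell_j+\ell_k),\qquad Y=\{\mu=\nu\}.
\]
Then $\mu\ge\nu$, and $Y$ is the set where the maximum $\mu$ is attained more than once.

\begin{definition}[Polyhedral patch]
A polyhedral patch consists of a coordinate ball $U\subset\{h<\infty\}$, regarded as a subset of $\R^n$, and a smooth function $T$ near $H\cap\pi^{-1}(U)$ with $\partial_tT>0$. We require that $\BH=\{T>\mu(x)\}$ there and that the hypersurfaces $T=\ell_j(x)$ be null. Its crease set is $Y\cap U$.
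\end{definition}

\begin{lemma}\label{lem:stable}
Let $C\subset Y$ be a nonempty compact polyhedron, $d$ the distance from $C$ in the maximum norm, $\delta>0$, and $F=\mu-(\nu-\delta d)$. For every small $\varepsilon>0$, the set $\{F\le\varepsilon\}$ is a regular neighborhood of $C$ with interior $\{F<\varepsilon\}$.

Fix such an $\varepsilon$, and obtain $F_\sigma$ from $F$ either {\rm(a)} by mollifying $\nu-\delta d$ at scale $\sigma$, or {\rm(b)} by replacing each $\ell_j$ with $\ell_j+\sigma b_j$, for fixed constants $b_j$. For small $\sigma$, an isotopy supported as near $\{F=\varepsilon\}$ as we wish carries $\{F\le\varepsilon\}$ and $\{F<\varepsilon\}$ onto the corresponding sets for $F_\sigma$. In case {\rm(b)}, $\{F_\sigma\le\varepsilon\}$ is a PL manifold.
\end{lemma}

\begin{proof}
The function $F$ is PL, proper and nonnegative, and its zero set is $C$. Triangulate a large cube so that $d$ is affine on simplices and the hyperplanes $\ell_j=\ell_k$ cut out subcomplexes. Take $\varepsilon$ below all positive values of $F$ at vertices. Then $\{F\le\varepsilon\}$ is a standard regular neighborhood of $C$.

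A point $x$ with $F(x)=\varepsilon$ lies in the relative interior of a simplex on which $F$ is not constant. Choose $v$ parallel to this simplex with $\partial_vF=1$. Every simplex near $x$ has this one as a face, so $\partial_v\mu$, $\partial_v\nu$ and $\partial_vd$ are constant near $x$. Fine mollification preserves these constants. So does a small shift of the $\ell_j$, because strict inequalities among the $\ell_j(x)$ persist, while functions that tie at $x$ have the same $v$-derivative. Hence $\partial_vF_\sigma=1$ on a fixed neighborhood of $x$ for all small $\sigma$. In case (b) this makes $F_\sigma$ a local PL coordinate, which proves the last claim.

Patch the vectors $v$ by a partition of unity. We get a smooth vector field near $\{F=\varepsilon\}$, independent of $\sigma$, along which the Lipschitz functions $F$ and $F_\sigma$ increase at unit rate. Its flow gives a product neighborhood of $\{F=\varepsilon\}$. Since $F_\sigma\to F$ uniformly, $\{F_\sigma=\varepsilon\}$ is the graph of a small continuous function in this product, and elsewhere $F-\varepsilon$ and $F_\sigma-\varepsilon$ have the same sign. Sliding along the flow lines gives the isotopy.
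\end{proof}

We shall use two theorems of Bernal and S\'anchez~\cite{BS} on globally hyperbolic space-times. A compact acausal spacelike hypersurface with boundary, connected or not, extends to a spacelike Cauchy surface. Every spacelike Cauchy surface is the zero set of a time function.

\begin{lemma}\label{lem:slice}
Suppose that a collapse has a polyhedral patch. Let $C_1\subset\dots\subset C_m$ be nonempty compact polyhedra in its crease set, with regular neighborhoods $K_i\subset U$ such that $K_i\subset\Int K_{i+1}$. After an isotopy of $U$ with compact support, $\Int K_i=B_{\tau_i}$ for all $i$, for some time function and some $\tau_1<\dots<\tau_m$.
\end{lemma}

\begin{proof}
{\it Local slices.} We use $(T,x)$ as coordinates near $H\cap\pi^{-1}(U)$. Every gradient of $\nu$ that occurs near a point $x\in Y$ is $\frac12(d\ell_j+d\ell_k)$, with $j\ne k$ both maximal at $x$. At the horizon point over $x$, the covectors $dT-d\ell_j$ and $dT-d\ell_k$ are null, independent and positive on $\partial_t$. Their mean is therefore timelike. Such timelike covectors form an open convex cone. Let $d_i$ be the maximum norm distance from $C_i$. By compactness there are $\delta>0$ and a neighborhood $O$ of $H\cap\pi^{-1}(C_m)$ on which $T-\psi_i$ has timelike gradient, for every sufficiently fine mollification $\psi_i$ of $\nu-\delta d_i$.

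Choose $0<\varepsilon_1<\dots<\varepsilon_m$ so small that Lemma~\ref{lem:stable} applies and
\[
N_i=\{\mu-\nu+\delta d_i\le\varepsilon_i\}\subset\Int K_i .
\]
Since $d_i\ge d_{i+1}$, we have $N_i\subset\Int N_{i+1}$. Push $K_1$ onto $N_1$ across the collar between them, then $K_2$ onto $N_2$, and so on. No push disturbs the other domains. Now use one fine mollifier for all $i$ and put $\phi_i=\psi_i+\varepsilon_i$, so that $\phi_1<\dots<\phi_m$. By Lemma~\ref{lem:stable}(a), a further isotopy carries every $\Int N_i$ onto $\{\mu<\phi_i\}$.

{\it Acausality.} If the $\varepsilon_i$ and the mollification scale are small, then for small $\beta\ge0$ the lens
\[
\Lambda_i(\beta)=\{\mu\le T\le\phi_i+\beta\}
\]
is a compact subset of $O$. A future-directed causal curve from $\overline\BH$ to this lens lies in $\overline\BH$. Followed backward in $O$, it keeps $T\ge\mu$ while $T-\phi_i$ strictly decreases. So it lies entirely in the lens, and
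\begin{equation}\label{eq:lens}
J^-(\Lambda_i(\beta))\cap\overline\BH=\Lambda_i(\beta).
\end{equation}
The same argument shows that the lid $L_i=\{\mu\le T=\phi_i\}$ is acausal.

A sufficiently small compact smooth neighborhood $D_i$ of $L_i$ in the hypersurface $T=\phi_i$ is also acausal. Otherwise there are causally related pairs of points on this hypersurface that accumulate on $L_i$. The causal relation is closed, so a subsequence of the pairs shrinks to a single point. By strong causality the connecting curves eventually lie in $O$. This is impossible, since $T-\phi_i$ strictly increases along them.

{\it Cauchy surfaces.} We construct $\Sigma_m,\dots,\Sigma_1$ in turn, with $L_i\subset\Sigma_i$, omitting conditions on $\Sigma_{i+1}$ when $i=m$. Since $L_i\subset I^-(L_{i+1})$, we can take $D_i\subset I^-(\Sigma_{i+1})$. Choose $\beta>0$ with $\pi(\Lambda_i(\beta))\subset\pi(D_i)$, and set
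\[
M_i=\bigl(\EX\cup\{\mu\le T<\phi_i+\beta\}\bigr)\cap I^-(\Sigma_{i+1}).
\]
This set is open and contains $D_i$, and it is a past set by \eqref{eq:lens}. As $h$ is bounded below, every inextendible causal curve meets it in a nonempty initial segment. Thus $M_i$ is globally hyperbolic and its Cauchy surfaces are Cauchy surfaces of $M$. Extend $D_i$ to a spacelike Cauchy surface $\Sigma_i$ of $M_i$. A point of $\Sigma_i\cap\overline\BH$ lies in $\Lambda_i(\beta)$, so its vertical line meets $D_i$, and the point itself must belong to $D_i$. Hence $\pi(\Sigma_i\cap\BH)=\{\mu<\phi_i\}$.

{\it Time function.} On the open slab between $\Sigma_{i-1}$ and $\Sigma_{i+1}$, with a bound omitted if $i=1$ or $i=m$, take a time function $w_i$ with zero set $\Sigma_i$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, with $\chi'>0$ in between. For $k\in\mathbb Z$, the function $\chi(w_i-k)$ extends by $0$ and $1$ to a smooth function on $M$, constant on each $\Sigma_j$. If $c_k>0$ decrease fast enough as $|k|\to\infty$, then $\sum_{i,k}c_k\chi(w_i-k)$ is smooth. Its gradient is timelike, because the slabs cover $M$. It runs through the same open interval on every inextendible causal curve. After reparametrization it is a time function with all the $\Sigma_i$ as level sets.
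\end{proof}

The next lemma is a nested version of the three-page embeddings of links and graphs studied by Dynnikov~\cite{Dyn} and Kurlin~\cite{Kur}. A \emph{finned surface} in $\R^3$ is a compact PL surface $W$ together with disjoint PL disks, the fins, one for each component. Each fin meets $W$ exactly in an arc of its own boundary, its hinge, which lies in the interior of that component.

\begin{lemma}\label{lem:fin}
Let $V$ be a regular neighborhood of a finned surface $C$, and let the domain $K\subset\Int V$ be a disjoint union of handlebodies. A PL isotopy supported in $\Int V$ carries $K$ onto a regular neighborhood of a finned surface $C'\subset C$.
\end{lemma}

\begin{proof}
Write $K$ as a regular neighborhood of a graph $\Gamma$ without isolated vertices. Since $C$ collapses to its surface $W$, the set $V$ is a regular neighborhood of $W$. We can thus push $\Gamma$ into a thin normal interval bundle over $\Int W$, in which the fins leave $W$ along fibers. In general position $\Gamma$ is given by a diagram on $W$ with finitely many crossings. Add kinks so that each component of $\Gamma$ crosses itself.

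By an isotopy of $W$, move small disks about the crossings to disjoint disks centered on the hinges. This is possible because each component of $W$ has a hinge. At each crossing call the strand on the side of the fin the upper one. Rotate the disk and adjust the diagram so that the upper strand runs along the hinge for a short interval, whose midpoint the lower strand crosses, and so that all other meetings with hinges are transverse crossings of edges. Flatten the graph into $W$, except that each such interval becomes an arch in the fin. This isotopes $\Gamma$ to a graph $\Gamma'\subset C$.

Thicken $\Gamma'$ to a narrow ribbon surface $W'\subset C$. The ribbon lies in the fins along the arches and in $W$ elsewhere. At a foot of an arch it uses only two of the three sheets of $C$, and a small half-disk in the third sheet is a fin for $W'$. Every component has an arch, so we obtain a finned surface $C'\subset C$ that collapses to $\Gamma'$. A small regular neighborhood of $C'$ and the moved copy of $K$ are both regular neighborhoods of $\Gamma'$ in $\Int V$. They are therefore isotopic there.
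\end{proof}

It remains to produce space-times with the required horizons.

\begin{lemma}\label{lem:model}
Let $c_1,\dots,c_N\in\R^n$ be distinct, with $N\ge2$, and let $U\subset\R^n$ be a bounded ball. There is a collapse with Cauchy surface $\R^n$ that is Schwarzschild near infinity, satisfies {\rm(F1)} and the dominant energy condition, and has a polyhedral patch over $U$ with $\ell_j(x)=|c_j|^2-2c_j\cdot x$.
\end{lemma}

\begin{proof}
{\it The background.} Take the marginally bound Lema\^itre--Tolman--Bondi metric (see Ref.~\cite{GB} for general $n$)
\[
g=-du^2+R_r^2\,dr^2+R^2d\Omega_{n-1}^2,\qquad R=f(r)s^{2/n},\qquad s=u_0(r)-u>0 .
\]
Here $f,u_0$ are smooth and nondecreasing with $f'+u_0'>0$. We take $f=r$ and $u_0=0$ for $r\le1$, and $f'=0$ and $u_0'=1$ for $r\ge2$. The Einstein tensor is $\rho\,du^2$, where
\[
\rho=\frac{2(n-1)(f^n)'}{n^2R^{n-1}R_r}\ge0,\qquad
R_r=f's^{2/n}+\tfrac2n fu_0's^{2/n-1}>0 .
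\]
The core $r\le1$ is a flat Friedmann dust with $\rho>0$, and the region $r\ge2$ is Schwarzschild in Lema\^itre coordinates.

On a causal curve $|dr/du|\le1/R_r$, which gives $|ds/du+1|\le\frac n2s^{1-2/n}$. So $s$ and $r$ stay bounded on bounded intervals of $u$, and $s$ cannot tend to $0$ toward the past. Also $s\ge-u$. Every inextendible causal curve therefore takes all negative values of $u$, and $\{u=-1\}$ is a Cauchy surface.

For $u<0$, both $\partial_u\log R$ and $\partial_u\log R_r$ are at most $1/|u|$. If $E>0$ is the affine derivative of $u$ on a null geodesic, the geodesic equation gives $d\log E/du\ge-1/|u|$. Hence $E=O(|u|)$ as $u\to-\infty$, and the geodesic is past complete.

Follow the generators of the Schwarzschild horizon back into the dust. Since $R_r=O(|u|^{2/n})$ for $r\le2$ as $u\to-\infty$, they reach the center, at a point $o$. Near $o$ we have $g=a(\eta)^2(-d\eta^2+dx^2)$ with comoving coordinates $x$, and the horizon is $\eta=|x|$. Scale the coordinates so that this holds for $|\eta|,|x|\le4$.

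{\it The new horizon.} For a continuous function $q$ on the unit sphere put
\[
h_q(x)=\max_{|\omega|=1}\,\bigl(x\cdot\omega-q(\omega)\bigr).
\]
This function is 1-Lipschitz, and it grows at unit rate along the ray from $x$ in any maximizing direction. For $q_0(\omega)=\min_jc_j\cdot\omega$ we get $h_{q_0}(x)=\max_j|x-c_j|$. If $\omega$ is maximizing at $x$ and $j$ attains the minimum $q_0(\omega)$, then $c_j=x-h_{q_0}(x)\omega$, so $j$ is unique. Thus $q_0$ is smooth near the compact set of directions that are maximizing at some point of $\overline U$. Choose a smooth $q\ge q_0$ equal to $q_0$ on this set. Then $h_q=h_{q_0}$ on $U$.

Let $\lambda>0$ be small. We have $h_{\lambda q}(x)=\lambda h_q(x/\lambda)$. Near the shell $1\le|x|\le2$ the maximum defining $h_{\lambda q}$ is unique and nondegenerate. There $h_{\lambda q}$ is smooth, has unit gradient, and tends to $|x|$ in $C^\infty$ as $\lambda\to0$. With a fixed cutoff, interpolate to a function $\tilde h$ equal to $h_{\lambda q}$ near $\{|x|\le1\}$ and to $|x|$ near $\{|x|\ge2\}$. Let $\zeta$ be smooth, supported in $(0,4)$ and equal to $1$ on $[\frac12,3]$. Over the shell replace $g$ by
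\[
g_\lambda=a^2\Bigl(-d\eta^2+\bigl[1+\zeta(\eta)(|\nabla\tilde h|-1)\bigr]^2dx^2\Bigr).
\]
The new metric is smooth, differs from $g$ only on a fixed compact part of the core, and tends to $g$ in $C^\infty$. On that compact set $\rho\,du^2$ is strictly positive on all pairs of nonzero future causal vectors. So the dominant energy condition persists for small $\lambda$. The gradient of $u$ remains timelike and $u_0=0$ in the core, so the proofs of global hyperbolicity and past completeness still apply.

Let $\widetilde H$ be the graph $\eta=\tilde h(x)$, continued outward by the old horizon. Near $\{|x|\le1\}$ it is a 1-Lipschitz graph in a conformally flat region, and elsewhere it is a smooth null hypersurface of $g_\lambda$. Hence no causal curve escapes from its future side. From each of its points a null curve in $\widetilde H$ leads to the Schwarzschild horizon: follow a maximizing direction out to the shell, and then the almost radial null generators. Hence its past side is visible from $\mathscr I^+$, and $\widetilde H$ is the event horizon.

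The black hole lies in the causal future of the compact part of $\widetilde H$ over $|x|\le2$, so we have a collapse. Each extended generator is complete and passes through the core, where the Ricci tensor is positive on null vectors. This gives (F1). Finally take the dust lines as vertical and divide $\eta$ and $x$ by $\lambda$. Over $U$ the horizon becomes $\eta=\max_j|x-c_j|>0$, and $T=\eta^2-|x|^2$ gives the patch.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Lemma~\ref{lem:model}, with three unit vectors $c_j$ and $0\in U$, gives a horizon with a corner over $0$. This proves the last assertion, and with it that (3) implies (1). That (1) implies (2) follows from \eqref{eq:nest} and Corollary~\ref{cor:handle}.

Assume (2), and take a collapse as in (3). At the corner the covectors $dt-dh_j$ are linearly independent, since a plane contains at most two null directions. Put $\bar h=\frac13(h_1+h_2+h_3)$, $T=t-\bar h$ and $\ell_j=h_j-\bar h$. We can use $\ell_1,\ell_2$ as two of the coordinates on a small ball $U$, and then $\ell_3=-\ell_1-\ell_2$. After shrinking $U$, this chart extends to a diffeomorphism $S\to\R^3$. We obtain a polyhedral patch in which $Y$ consists of three half-planes with a common edge.

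Choose a small disk with a fin, $C_{m+1}\subset Y\cap U$, and a regular neighborhood $K_{m+1}\subset U$ of it. Move the given sequence into $\Int K_{m+1}$ by a similarity. For $i=m,\dots,1$ in turn, apply Lemma~\ref{lem:fin} to $K_i\subset\Int K_{i+1}$, carrying the smaller domains along. The $K_i$ become regular neighborhoods of finned surfaces $C_1\subset\dots\subset C_m\subset Y$. Lemma~\ref{lem:slice} now gives (3).
\end{proof}

\sect{5}{Extension to higher dimensions}
In higher dimensions one might expect further restrictions on the shape of a black hole, involving its higher homotopy groups. There are none.

\begin{theorem}\label{thm:high}
Let $n\ge5$. A domain $K\subset\R^n$ occurs as the black hole region of a focusing collapse, that is, as a history with $m=1$, if and only if every component $K'$ has connected boundary and $\pi_1(\partial K')\to\pi_1(K')$ is surjective. The collapse can be taken to be asymptotically flat and to obey the dominant energy condition.
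\end{theorem}

\begin{lemma}\label{lem:vor}
Let $n\ge3$, and let $K\subset\R^n$ be a regular neighborhood of a nonempty compact polyhedron $\Gamma$ of dimension at most $n-2$. There are distinct points $c_1,\dots,c_N$ such that $K$ is ambient isotopic to a regular neighborhood of a compact polyhedron on which $\max_j|x-c_j|$ is attained more than once.
\end{lemma}

\begin{proof}
By the bound on its dimension, each simplex of $\Gamma$ lies in a hyperplane $e_k\cdot x=0$ through the origin. Write
\[
\sum_k|e_k\cdot x|=\max_jp_j\cdot x,
\]
where the $p_j$ are the gradients on the open chambers cut out by these hyperplanes. For $\ell_j=p_j\cdot x$ we then have $\Gamma\subset Y$. Choose $v_j$ in the $j$th chamber, so long that $(p_j-p_k)\cdot v_j\ge2$ for all $k\ne j$. Choose $\delta>0$ with $\delta\|v_j\|_\infty\le\frac12$ for all $j$.

Apply Lemma~\ref{lem:stable}(b) to $\Gamma$, with the shifted functions $\ell_j^\sigma=p_j\cdot x+\sigma|p_j|^2/2$. For small $\varepsilon$ and then small $\sigma>0$, the domain $K$ is isotopic to the PL manifold $P=\{F_\sigma\le\varepsilon\}$. Let $Y_\sigma$ be the set where $\max_j\ell_j^\sigma$ is attained more than once. With $c_j=-\sigma p_j$ we have $|x-c_j|^2=|x|^2+2\sigma\ell_j^\sigma$, so $Y_\sigma$ is also the set where $\max_j|x-c_j|$ is attained more than once.

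On the cell where $\ell^\sigma_j$ is maximal,
\[
F_\sigma=\tfrac12\min_{k\ne j}(\ell_j^\sigma-\ell_k^\sigma)+\delta d .
\]
Along $v_j$, the first term grows at rate at least $1$ on all of $\R^n$, and the second varies at rate at most $\frac12$. The cell is therefore a disjoint union of rays in the direction $v_j$, each meeting $Y_\sigma$ exactly at its initial point, and $P$ meets each ray in an initial segment or not at all. So $P$ collapses along these rays to $P\cap Y_\sigma$. Adding an exterior collar to $P$ gives a regular neighborhood of $P\cap Y_\sigma$ isotopic to $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
Necessity is Corollary~\ref{cor:handle}. Conversely, the condition says that each pair $(K',\partial K')$ is 1-connected. By Wall's theorem~\cite{Wall}, a compact $n$-manifold that is $k$-connected relative to its boundary, with $k\le n-4$, is built on that boundary from handles of index greater than $k$. Take $k=1$ and turn the decomposition upside down. Then $K$ has only handles of index at most $n-2$, and so is a regular neighborhood of a polyhedron of dimension at most $n-2$. Now apply Lemma~\ref{lem:vor}, then Lemma~\ref{lem:model} with a large ball $U$, and then Lemma~\ref{lem:slice}.
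\end{proof}

For $n=4$ the same proof realizes every domain with handles of index at most $2$. Wall's theorem does not apply in that dimension, so we do not obtain a full classification. For $n\ge4$ we have also not classified histories with more than one instant.

\sect{6}{Concluding remarks}
Theorem~\ref{thm:main} excludes processes that the earlier laws allow. A ball with a trefoil-knotted hole can be built in $\R^3$ by attaching two 1-handles and one 2-handle to a ball, with the exterior connected throughout. The regions are nested, so this process obeys both the rules of Ida and Siino~\cite{IS} and the theorem of Ida and Okamoto~\cite{IO}. Its final horizon is a torus, just like that of an ordinary toroidal black hole. Yet it occurs in no focusing collapse, because the trefoil group is not a quotient of $\mathbb Z^2$. Likewise, for $n\ge4$ a tame black ring with horizon $S^1\times S^{n-2}$ must enclose a region with cyclic fundamental group.

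On the other hand, Theorem~\ref{thm:class} allows a black hole shaped like any knot, three black holes forming the Borromean rings, and a trefoil that grows into a figure-eight knot. All of these appear in one space-time, arbitrarily close to a spherical dust collapse, and differ only in the choice of time. Our examples obey the dominant energy condition, but we do not claim that they solve the equations of a particular matter model. Statement (3) of the theorem applies to any vacuum collapse on $\R^3$ whose horizon has a corner.

Unlike the law of Ref.~\cite{IO}, ours is not purely kinematical, and the focusing assumption cannot simply be dropped. The Kruskal space-time, with both ends included in $\mathscr I^+$, is a collapse in our sense, and its black hole region $S^2\times(0,1)$ has disconnected boundary.

We end with the origin of the method. Passing to a cover and using focusing goes back to Frankel~\cite{Fra} and Lawson~\cite{Law} in Riemannian geometry, where the analogue of Theorem~\ref{thm:high} is the theorem of Lawson and Michelsohn on mean convex domains~\cite{LM}. In relativity the idea underlies the Gannon--Lee theorem~\cite{Gan,Lee} and topological censorship~\cite{FSW,Gal,CGS}. Those arguments use a cover of the space-time or of its domain of outer communications, and the cover is trivial when that set is simply connected. A cover of the black hole region generally does not extend to the space-time. We use it only to single out a compact part of the crease set, and then carry out the causal argument in $M$ itself.

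\end{document}
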